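\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\bpi}{\overline{\pi}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\inc}{inc}

\begin{document}
\title{Homotopy Groups and Block Gluing of Hom Shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We use the grid homotopy groups of graphs to determine, in every dimension $d$, which Hom shifts have a sublinear gluing gap. The gap is $O((\log n)^{d-1})$ if the first $d-1$ homotopy groups of an associated finite graph are finite, and it is linear otherwise. We also show that the rates $1$, $\log n$ and $n$ are not the only ones in dimension two: the slowest unbounded rate is exactly $\log\log n$.
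\end{abstract}
\maketitle

\section{Introduction}

A basic question about a lattice model with hard constraints is how far apart two patterns must be placed before they can occur in one configuration. Many such models, including proper colourings and the hard-core model, are \emph{Hom shifts}: their configurations are the homomorphisms from the grid $\Z^d$ to a finite graph $G$. For patterns on cubes of side $n$, the required distance is measured by the \emph{gap function} $\gamma^d_G(n)$, which grows at most linearly. Up to a parity condition, the shift is block gluing exactly when this function is bounded.

In 2018, Chandgotia and Marcus \cite{CM} expressed block gluing in terms of distances between walks in $G$, and asked whether it is decidable. In 2022, Gangloff, Hellouin de Menibus and Oprocha \cite{GHO} proved that $\gamma^2_G(n)$ is either $O(\log n)$ or $\Theta(n)$, according to whether a certain cover of $G$ is finite. They also found a graph with gap $\Theta(\log n)$. Together with Chandgotia, they later showed that linear growth is undecidable \cite{CGHO}. This work left two problems, which to our knowledge have remained open. Are $1$, $\log n$ and $n$ the only growth rates in dimension two, as was expected? What replaces the dichotomy when $d\geq3$? (These three papers are cited from memory, and our proofs use none of their results.)

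In 2024, Li, Wu, Yau and Zhang \cite{LWYZ} described homotopy groups $\bpi_k$ of digraphs by grid maps, extending the $A$-groups of graphs \cite{BBLL}. Their method has two parts. A grid map is identified with all of its subdivisions, and a grid is handled one coordinate at a time by passing to a digraph of paths. For graphs, these groups are the homotopy groups of a cubical nerve, by a theorem of Carranza and Kapulkin \cite{CK24}; see also \cite{EIXYZ}.

We solve both problems by making this method quantitative. Gluing two patterns amounts to finding a homotopy of grid maps in which subdivision is forbidden. Our main lemma says that undoing a uniform subdivision in one coordinate multiplies the length of a null-homotopy by only $O(\log n)$.

To state the results, let $G$ be a finite connected graph with at least one edge, where loops are allowed. Its \emph{edge graph} $EG$ has as vertices the ordered pairs $(u,v)$ with $u\sim v$. Two distinct pairs $(u,v)$ and $(u',v')$ are adjacent if $u\sim v'$ and $v\sim u'$.

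\begin{theorem}[Theorem \ref{main}]
Let $d\geq2$. If $\bpi_i(EG)$ is finite for $1\leq i\leq d-1$, then
$$\gamma^d_G(n)=O\big((\log n)^{d-1}\big).$$
Otherwise $\gamma^d_G(n)=\Theta(n)$.
\end{theorem}

For $d=2$ this recovers the dichotomy of \cite{GHO}. The next theorem answers the first problem in the negative.

\begin{theorem}[Theorem \ref{two}]
There is a graph $G$ with $\gamma^2_G(n)=\Theta(\log\log n)$, and no unbounded gap function in dimension two grows more slowly. The rate $(\log n)^\alpha$ occurs for every rational $0<\alpha<1$. Boundedness of $\gamma^2_G$ is undecidable, even among graphs whose gap is $O(\log n)$.
\end{theorem}

Finally, the logarithmic bound of \cite{GHO} does not persist in higher dimensions.

\begin{theorem}[Theorem \ref{three}]
For every $d\geq3$ there are a graph $G$ and constants $c,C>0$ such that, for all large $n$,
$$c\,\frac{(\log n)^2}{\log\log n}\leq\gamma^d_G(n)\leq C(\log n)^{d-1}.$$
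\end{theorem}

Thus the exponent $d-1$ is optimal for $d=3$ as well as for $d=2$. We do not determine the optimal exponent for $d\geq4$.

Section 2 collects the definitions and the results that we quote. In Section 3 the gap function is rewritten as the length of a null-homotopy. Section 4 estimates the cost of a subdivision and proves the dichotomy. The two-dimensional examples are constructed in Section 5, and the higher-dimensional ones in Section 6.

\section{Background}

\subsection{Homotopy of Graph Maps}
Two vertices of a simple graph are \emph{close} if they are equal or adjacent. A \emph{graph map} sends close vertices to close vertices. These are the digraph maps of \cite{LWYZ} when every edge is read as a pair of opposite arrows.

Let $I_n$ be the line graph on $\{0,\dots,n\}$ and $C_n$ the cycle of length $n$. An edge of the box product $A\Box B$ moves one coordinate along an edge and fixes the other. A \emph{path} of length $n$ is a graph map on $I_n$, and a \emph{grid map} is a graph map on a box product of line graphs. Concatenation of paths is written $\vee$.

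The \emph{mapping graph} $H^B$ has the graph maps $B\to H$ as vertices, and two maps are close if they are close at every vertex of $B$. Then
\begin{equation}\label{exp}
H^{A\Box B}\cong(H^B)^A .
\end{equation}
A \emph{homotopy in $t$ steps} is a path of length $t$ in $H^B$. The boundary of a grid is free to move unless we say otherwise.

A \emph{shrinking map} is a monotone surjection $I_M\to I_m$. A \emph{subdivision} of a grid map is its composite with a box product of shrinking maps. The group $\bpi_k(H)$ consists of the $k$-dimensional grid maps sending the boundary to a base-point $\ast$, modulo subdivision and homotopy relative to the boundary. It is a homotopy invariant and agrees with the $A$-group $A_k(H)$ \cite{LWYZ,EIXYZ}.

A connected graph $H$ has a universal cover $\widetilde H\to H$; see \cite{KM}. Its vertices are the paths from $\ast$, modulo subdivision and homotopy relative to the end points. Its fibres have cardinality $|\bpi_1(H)|$. Paths lift uniquely, and closed paths of length at most four lift to closed paths. Hence every grid map lifts, uniquely once one vertex is lifted. We have $\bpi_1(\widetilde H)=0$ and $\bpi_i(\widetilde H)\cong\bpi_i(H)$ for $i\geq2$.

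\subsection{The Cubical Nerve}
The $q$-cubes of the cubical set $NH$ are the graph maps $\Z^q\to H$ that factor through the nearest-point retraction onto $[-M,M+1]^q$ for some $M\geq0$. Faces are obtained by sending a coordinate to $\pm\infty$. The cubes with $M=0$ form a cubical subset $N_1H$, whose $q$-cubes are the maps $I_1^{\Box q}\to H$. Cubical sets are taken with connections.

\begin{theorem}[\cite{CK24}, with a correction to the proof in \cite{EIXYZ}]\label{nerve}
The cubical set $NH$ is a Kan complex, the inclusion $N_1H\to NH$ is a weak equivalence, and $\bpi_k(H)\cong\pi_k(|NH|)$ naturally in $H$.
\end{theorem}

We use three further standard facts.
\begin{enumerate}
\item[(F1)] Let $X$ be a cubical Kan complex and $b\colon\partial\square^q\to X$ a cubical map. Every continuous extension of $|b|$ to $[0,1]^q$ is homotopic, relative to the boundary, to the realization of a cubical extension. This follows from the Quillen equivalence between cubical sets and spaces; see \cite{CK23}.
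\item[(F2)] Cubical chains modulo degenerate cubes compute the homology of the realization; see \cite{BGJW}.
\item[(F3)] A simply connected CW complex with finite skeleta has finitely generated homotopy groups. If $\pi_j$ is finite for all $j<i$, then the Hurewicz map in degree $i$ has finite kernel \cite{Serre}.
\end{enumerate}

\subsection{Hom Shifts}
From now on $G$ is a finite connected graph with at least one edge, possibly with loops, and $n\geq1$. A \emph{homomorphism} to $G$ sends every edge to an edge. Unlike a graph map, it can collapse an edge only onto a loop.

\begin{definition}[\cite{CM,GHO}]
Let $W^d_G(n)$ be the graph of homomorphisms $I_n^{\Box(d-1)}\to G$, where $f\sim g$ if $f(x)\sim g(x)$ for all $x$. The \emph{gap function} is
$$\gamma^d_G(n)=\diam W^d_G(n).$$
\end{definition}

A walk of length $t$ in $W^d_G(n)$ is a pattern on $I_n^{\Box(d-1)}\Box I_t$, and its end points are two opposite faces of that pattern. So some pairs of faces cannot be glued at distance less than $\gamma^d_G(n)$. Conversely, every face can be joined to a chessboard pattern on a fixed edge within $\gamma^d_G(n)$ steps, and patterns on boxes extend by reflection. Hence two patterns on cubes of side $n$ at $\ell^\infty$-distance at least $2\gamma^d_G(n)$ occur in one configuration, after possibly moving one of them by a unit to correct the parity.

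\section{Equivalent Description of the Gap Function}

In this section we replace homomorphisms by graph maps, so that homotopy groups can be applied.

\begin{definition}
For a simple graph $H$, let $\rho_k(H;n)$ be the least $t$ such that every graph map $I_n^{\Box k}\to H$ is homotopic in $t$ steps to a constant map.
\end{definition}

Contracting the grid one coordinate at a time gives $\rho_k(H;n)\leq kn$. The function is nondecreasing in both $n$ and $k$, because a smaller grid is a retract of a larger one.

\begin{proposition}\label{edge}
The graph $EG$ has at most two components, and they are isomorphic. Moreover,
$$\rho_{d-1}(EG;n)-1\leq\gamma^d_G(n)\leq2\rho_{d-1}(EG;n)+\diam G+2.$$
\end{proposition}

\begin{proof}
We begin with two observations about an arbitrary graph $W$. Reversal of pairs is an automorphism $e\mapsto\bar e$ of $EW$.

(a) A path $(u_j,v_j)_{0\leq j\leq t}$ in $EW$ gives a walk $u_0,v_1,u_2,\dots$ in $W$. Thus $u_t$ and $v_t$ are both within distance $t+1$ of $u_0$.

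(b) A walk $w_0,\dots,w_{t+1}$ in $W$ gives a path $(w_0,w_1),(w_2,w_1),(w_2,w_3),\dots$ of length $t$ in $EW$. Thus, for any vertices $e,e'$ of $EW$, one of $e'$ and $\bar e'$ is within distance $\diam W+1$ of $e$.

Applying (b) to $G$ proves the first assertion.

Now let $B=I_n^{\Box(d-1)}$ and $W=W^d_G(n)$. Write $|x|\in\Z/2$ for the parity of the sum of the coordinates of $x$. Given $F=(F_0,F_1)\colon B\to EG$, put
$$f^\varepsilon(x)=F_{|x|+\varepsilon}(x),\qquad\varepsilon\in\Z/2.$$
Then $F$ is a graph map exactly when $f^0$ and $f^1$ are homomorphisms. This gives an isomorphism $(EG)^B\cong EW$ that commutes with reversal. The reverse of a constant map is constant, so (b) yields the first inequality.

Every $f\in W$ has a neighbour, obtained by composing with the fold $x_1\mapsto|x_1-1|$. Hence any $f,g\in W$ extend to vertices $F=(f,f')$ and $F'=(g,g')$ of $EW$. Each of these is within $\rho_{d-1}(EG;n)$ steps of a constant. By (b) for $G$, the two constants are within $\diam G+1$ steps of each other, up to reversal. Now (a) yields the second inequality.
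\end{proof}

In particular, the groups $\bpi_i(EG)$ do not depend on the base-point. To construct examples we need to pass in the other direction.

\begin{proposition}\label{double}
Let $H$ be a finite connected simple graph. Let $G$ be either $H$ with a loop added at every vertex, or the bipartite double cover of this looped graph. Then
$$\rho_{d-1}(H;n)\leq\gamma^d_G(n)\leq2\rho_{d-1}(H;n)+\diam H+1.$$
\end{proposition}

\begin{proof}
Put $B=I_n^{\Box(d-1)}$. In the first case $W^d_G(n)$ is $H^B$ with loops added. Its diameter lies between $\rho_{d-1}(H;n)$ and $2\rho_{d-1}(H;n)+\diam H$. In the second case $W^d_G(n)$ is the bipartite double cover of that graph. The loops allow any walk to be prolonged by one step, so the diameter increases by $0$ or $1$.
\end{proof}

All the examples below can therefore be taken to be simple bipartite graphs.

\section{Homotopy Groups and the Gap Function}

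We first contract a grid map in boundedly many steps after a uniform subdivision. Then we remove the subdivision. The first part is a discrete form of the principle that finite homotopy groups give null-homotopies of bounded width; compare Ferry and Weinberger \cite{FW}.

\begin{proposition}\label{bounded}
Let $H$ be a finite connected graph with $\bpi_i(H)$ finite for $1\leq i\leq k$. There is an integer $L\geq1$ with the following property. For every $n$ there is a shrinking map $\sigma\colon I_{Ln}\to I_n$, with $\sigma(Lj)=j$ for all $j$, such that $f\circ\sigma^{\Box k}$ is homotopic in $L$ steps to the constant map $\ast$ for every $f\colon I_n^{\Box k}\to H$.
\end{proposition}

\begin{proof}
\emph{Step 1. We choose a finite stock of cubes.} Let $b\colon\partial\square^q\to NH$ be a cubical map with $1\leq q\leq k+1$. If $|b|$ has no continuous extension to the cube, put $\Phi(b)=\emptyset$. Otherwise the extensions, up to homotopy relative to the boundary, are in bijection with $\pi_q(|NH|)$. For $q\leq k$, use (F1) to choose one cubical extension in each class, and let $\Phi(b)$ be the set of these. For $q=k+1$, let $\Phi(b)$ consist of a single cubical extension. Every $\Phi(b)$ is finite by Theorem \ref{nerve}.

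Let $\mathcal C_0$ be the vertex set of $H$. Let $\mathcal C_q$ consist of the $q$-cubes of $N_1H$ and the members of $\Phi(b)$ for all $b$ whose faces lie in $\mathcal C_{q-1}$. The sets $\mathcal C_0,\dots,\mathcal C_{k+1}$ are finite. So a single $M$ serves for all of their cubes in the definition of $NH$. Put $L=2M+1$.

\emph{Step 2. We build a null-homotopy from the stock.} Let $Q$ be $[0,n]^k$ divided into unit cubes. The map $f$ defines a cubical map $Q\to N_1H$. Since $Q$ is contractible, there is a continuous homotopy $h\colon Q\times[0,1]\to|NH|$ from this map to $\ast$.

For $q=1,\dots,k+1$ we change $h$, keeping both ends fixed, so that on each $q$-cell $c\times[0,1]$ it realizes a cube of $\mathcal C_q$. By induction the boundary $b$ of such a cell is already cubical, with faces in $\mathcal C_{q-1}$. If $q\leq k$, deform $h$ on the cell, relative to its boundary, to a member of $\Phi(b)$. The homotopy extension property carries this deformation over the higher cells. If $q=k+1$, there are no higher cells, and we simply replace $h$ on the cell by the member of $\Phi(b)$.

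\emph{Step 3. We return to grids.} Restrict each of the $n^k$ top cubes to $[-M,M+1]^{k+1}\cong I_L^{\Box(k+1)}$. These restrictions agree on common faces, so they form a graph map $I_{Ln}^{\Box k}\Box I_L\to H$. It ends at $\ast$. It starts at $f\circ\sigma^{\Box k}$, where $\sigma(x)=\lfloor(x+M)/L\rfloor$.
\end{proof}

The next lemma gives the cost of a subdivision. Repeated bisection of a path also underlies the logarithmic bound of \cite{GHO}. What matters here is that the estimate is linear in $D$ and independent of the target $Y$, so that $Y$ may be a mapping graph.

\begin{lemma}\label{remove}
Let $Y$ be any simple graph, $f\colon I_n\to Y$ a path, and $\sigma\colon I_{Ln}\to I_n$ a shrinking map with $\sigma(Lj)=j$ for all $j$. Suppose $f\circ\sigma$ is homotopic to the constant path $\ast$ in $D\geq1$ steps. Then $f$ is homotopic to the constant path $\ast$ in at most
$$(2L+3)(\log_2n+2)\,D$$
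steps.
\end{lemma}

\begin{proof}
Let $F\colon I_{Ln}\Box I_D\to Y$ be the given homotopy. Put $c_j=F(Lj,-)$, a path of length $D$ from $f(j)$ to $\ast$. Write $e_r$ for a constant path of length $r$. We use three homotopies, each of which fixes the end points.
\begin{enumerate}
\item For any path $p$, the paths $e_r\vee p$ and $p\vee e_r$ are homotopic in $r$ steps, through the paths $e_{r-j}\vee p\vee e_j$.
\item For a path $c$ of length $D$, the path $c\vee e_r\vee c^{-1}$ is homotopic to a constant in $D$ steps. At stage $t$ replace $c$ by $j\mapsto c(\min(j,D-t))$.
\item The paths $c_a^{-1}\vee f|_{[a,a+r]}$ and $c_{a+r}^{-1}\vee e_r$ are homotopic in $Lr$ steps. At stage $x$, where $La\leq x\leq L(a+r)$, take $F(x,-)^{-1}$ followed by
$$j\mapsto f(\max(j,\sigma(x))),\qquad a\leq j\leq a+r.$$
\end{enumerate}

For $0\leq a\leq b\leq n$, consider the loop
$$\lambda(a,b)=c_a^{-1}\vee f|_{[a,b]}\vee c_b,$$
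and call $b-a$ its size. If $b-a\leq2D$, then (3) and (2) contract it in at most $(2L+1)D$ steps.

If $b-a>2D$, put $a'=a+2D$ and $m=\lfloor(a'+b)/2\rfloor$. Applying (3), then (1), then the reverse of (2), we obtain
\begin{align*}
\lambda(a,b)&\simeq c_{a'}^{-1}\vee e_{2D}\vee f|_{[a',b]}\vee c_b\\
&\simeq c_{a'}^{-1}\vee f|_{[a',m]}\vee e_{2D}\vee f|_{[m,b]}\vee c_b\\
&\simeq\lambda(a',m)\vee\lambda(m,b).
\end{align*}
All four paths have the same length, and the homotopy takes $(2L+3)D$ steps. The two new loops have size at most $(b-a)/2$. Their end points stay at $\ast$, so they can be treated simultaneously. Hence $\lambda(a,b)$ contracts in at most $(2L+3)(\log_2n+1)D$ steps.

It remains to bring $f$ into this form. Suppose $n\geq2D$. Retracting $I_n$ onto $[D,n-D]$ turns $f$ into $e_D\vee f|_{[D,n-D]}\vee e_D$ in $D$ steps. In $D$ further steps we draw the two free ends out along $c_D$ and $c_{n-D}$, which gives $\lambda(D,n-D)$. If $n<2D$, we instead contract $f$ to $f(0)$ and move this constant along $c_0$, in fewer than $3D$ steps.
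\end{proof}

\begin{proposition}\label{upper}
Let $H$ be a finite connected graph with $\bpi_i(H)$ finite for $1\leq i\leq k$. Then $\rho_k(H;n)=O((\log n)^k)$.
\end{proposition}

\begin{proof}
Take $L$ and $\sigma$ from Proposition \ref{bounded}. Given $f\colon I_n^{\Box k}\to H$, put
$$f_j=f\circ\big(\mathrm{id}^{\Box j}\Box\sigma^{\Box(k-j)}\big),\qquad0\leq j\leq k.$$
By \eqref{exp}, the $(j+1)$-st coordinate exhibits $f_{j+1}$ as a path in $H^B$, where $B$ is the product of the other factors of its domain. The subdivision of this path by $\sigma$ is $f_j$. The map $f_0$ contracts in $L$ steps. Applying Lemma \ref{remove} $k$ times, we find that $f_k=f$ contracts in at most $L\big((2L+3)(\log_2n+2)\big)^k$ steps.
\end{proof}

For the converse we compare the volume of a grid with the flux through its boundary.

\begin{proposition}\label{lower}
Let $H$ be a finite connected graph with $\bpi_i(H)$ infinite for some $1\leq i\leq k$. Then $\rho_k(H;n)=\Theta(n)$.
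\end{proposition}

\begin{proof}
Take $i$ minimal. It suffices to bound $\rho_i(H;n)$ from below. Grid maps and their homotopies lift, so $\rho_i(H;n)=\rho_i(\widetilde H;n)$.

\emph{Case 1: $i=1$.} The graph $\widetilde H$ is infinite, connected and locally finite, so it contains a geodesic of length $n$. In one step of a homotopy, the distance between its end points decreases by at most two. Hence $\rho_1(H;n)\geq n/2$.

\emph{Case 2: $i\geq2$.} Now $\widetilde H$ is finite, and we may assume $H=\widetilde H$. By Theorem \ref{nerve} and (F3), some element of $\pi_i(|NH|)$ has a Hurewicz image of infinite order. By (F1) it is represented by a single cube with constant faces, that is, by a map
$$g\colon(I_m^{\Box i},\partial I_m^{\Box i})\to(H,\ast).$$

For a cube $c\colon\Z^q\to H$ of $NH$, let $\sd(c)$ be the sum of its restrictions to all unit cubes. Only finitely many of these are nondegenerate, and none is if $c$ is degenerate. Interior faces cancel, so $\sd$ is a chain map from the normalized chains of $NH$ to those of $N_1H$. It is left inverse to the inclusion, and hence is a homology isomorphism by Theorem \ref{nerve} and (F2).

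There is therefore a normalized rational $i$-cocycle $\omega$ on $N_1H$ with $\omega(\sd g)=1$. Since $N_1H$ has finitely many $i$-cubes, $|\omega|$ is bounded on them by a constant $C$.

For $f\colon I_n^{\Box i}\to H$, let $\omega(f)$ be the sum of $\omega$ over the unit cubes of $f$. If $f$ and $f'$ are close, summing the cocycle identity over the unit cubes of $I_n^{\Box i}\Box I_1$ gives
$$|\omega(f)-\omega(f')|\leq2iCn^{i-1}.$$
Take $n=mq$, and let $f$ consist of $q^i$ copies of $g$. Then $\omega(f)=q^i$, while $\omega$ vanishes on constant maps. Thus $\rho_i(H;mq)\geq q/(2iCm^{i-1})$. Monotonicity in $n$ finishes the proof.
\end{proof}

\begin{theorem}\label{main}
Let $d\geq2$. If $\bpi_i(EG)$ is finite for $1\leq i\leq d-1$, then $\gamma^d_G(n)=O((\log n)^{d-1})$. Otherwise $\gamma^d_G(n)=\Theta(n)$.
\end{theorem}

\begin{proof}
Apply Propositions \ref{upper} and \ref{lower} to a component of $EG$ with $k=d-1$, and use Proposition \ref{edge}.
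\end{proof}

\section{Intermediate Gap Functions in Dimension Two}

Lemma \ref{remove} contracts a path by inserting pauses into it, and their number doubles in each round. We now construct graphs in which a path can be contracted sooner, by carrying out a computation. The lower bounds rest on the following observation, which shows that a path without pauses acquires few of them in one step. A similar idea gives the logarithmic example in \cite{GHO}.

Let $\theta\colon U\to C_5=\Z/5$ be a graph map. For close vertices $a,b$ of $U$, the \emph{increment} $\inc(a,b)$ is the element of $\{-1,0,1\}$ congruent to $\theta(b)-\theta(a)$. A path is \emph{taut} if all of its increments equal $1$.

\begin{lemma}\label{taut}
Let $w,w'$ be close paths in $U$, and put $\eta_j=\inc(w_j,w'_j)$. Then
$$\inc(w'_j,w'_{j+1})-\inc(w_j,w_{j+1})=\eta_{j+1}-\eta_j.$$
In particular, the total increments of $w$ and $w'$ differ by at most two. If $w$ is taut, then $\eta$ is nonincreasing, and $w'$ is taut on each of the at most three intervals where $\eta$ is constant.
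\end{lemma}

\begin{proof}
The two sides are congruent modulo five and differ by at most four, so they are equal. The other assertions follow from this identity.
\end{proof}

\subsection{From Rewriting Systems to Graphs}

\begin{definition}
A \emph{rewriting system} consists of a finite alphabet $\Sigma$, a regular language $S$, and a symmetric relation between nonempty words of equal length that is regular as a language over $\Sigma\times\Sigma$. Passing to a related word is a \emph{move}. We require that every nonempty word $x$ can be brought into $S$ by moves, and write $\delta(x)$ for the least number of moves needed. Put $\delta(n)=\max_{1\leq|x|\leq n}\delta(x)$.
\end{definition}

\begin{proposition}\label{realize}
From a rewriting system one can compute a finite connected graph $H$ such that, for all $n$,
$$\rho_1(H;n)\leq3\delta(n)+6\qquad\text{and}\qquad\rho_1\big(H;5(n+1)8^{\delta(n)}\big)>\delta(n).$$
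\end{proposition}

\begin{proof}
Add a new letter $z$, and relate every nonempty $x\in S$ to $z^{|x|}$ in both directions. Choose a finite automaton over pairs of letters that recognizes the enlarged relation. We may assume that it has a single initial state $o$, which is not final and has no incoming transitions.

\emph{Step 1. A graph of words and runs.} Let $K_0$ be the following directed multigraph on two vertices $o$ and $v$. For each letter it has an arrow $o\to v$ and a loop at $v$, both labelled by that letter. It also has one unlabelled arrow $v\to o$.

Let $K_1$ and $K_2$ be two copies of the transition diagram of the automaton, with an unlabelled arrow added from each final state to $o$. For $j=1,2$ there is a map $p_j\colon K_j\to K_0$. It fixes $o$, sends the other states to $v$, and keeps the $j$-th letter of each label.

Replace every arrow of $K_0,K_1,K_2$ by a directed path of length five, extend $p_j$ accordingly, and identify the three copies of $o$. Call the resulting edges \emph{horizontal}. They carry directions, and they form no cycle of length less than five. Join each vertex $a\neq o$ of $K_j$, for $j=1,2$, by \emph{vertical} edges to $p_j(a)$ and to its copy in $K_{3-j}$. This defines a graph $K$. On each of the two arrows of $K_0$ labelled $z$, \emph{mark} the second interior vertex.

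A \emph{segment} is a nonconstant directed horizontal path from $o$ to $o$ that does not meet $o$ in between. It is either a nonempty word in $K_0$ or an accepting run in $K_1$ or $K_2$. A word of length $m$ gives a segment of length $5(m+1)$. A segment is \emph{successful} if it passes through a marked vertex.

Call two segments of equal length \emph{neighbours} if corresponding vertices are equal or joined by a vertical edge. Two distinct neighbours are either the two copies of a run, or a run in $K_j$ and its image under $p_j$. The \emph{depth} of a segment is its distance from the successful segments under this relation.

One move of the rewriting system corresponds to three steps between neighbours. Hence a segment of length at most $n$ has depth at most $1+3(\delta(n)+1)$. Also, a word $x$ over $\Sigma$ has depth at least $\delta(x)$.

\emph{Step 2. The graph $H$.} Let $K'$ have a vertex $o'$ and vertices $(a,\varepsilon)$ for $a\in K\setminus\{o\}$ and $\varepsilon\in\{0,1\}$. Let $\pi\colon K'\to K$ be the projection, with $\pi(o')=o$. A horizontal edge $a\to b$ of $K$ gives the following horizontal edges of $K'$:
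\begin{itemize}
\item $o'\to(b,0)$, if $a=o$;
\item $(a,1)\to o'$, if $b=o$;
\item $(a,\varepsilon)\to(b,\varepsilon')$, if $a,b\neq o$ and either $\varepsilon'\leq\varepsilon$ or $b$ is marked.
\end{itemize}
Distinct vertices $(a,\varepsilon)$ and $(b,\varepsilon')$ are joined by a vertical edge if $a=b$ or if $ab$ is vertical. An unsuccessful segment has no lift to $K'$, since its second coordinate would start at $0$ and could never become $1$.

Let $H$ be the disjoint union of $K$, $K'$ and a vertex $\ast$, with two more edges for each $y\in K'$: a vertical edge to $\pi(y)$ and an edge to $\ast$. The position of a vertex on its subdivided arrow defines a graph map $\theta\colon H\setminus\{\ast\}\to C_5$. Its increment is $1$ along directed horizontal edges and $0$ along vertical edges.

\emph{Step 3. The upper bound.} Let $w$ be a path of length $n$ in $H$. Consider the intervals on which $w$, read forwards or backwards, is a segment. They overlap only at end points. In $3\delta(n)+4$ steps we make all these segments successful simultaneously, keeping the rest of $w$ fixed. This does not change the visits to $o$, so it creates no further segments.

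Define $w'$ as follows. If $w_j\notin K$, put $w'_j=w_j$. If $w_j=o$, put $w'_j=o'$. Otherwise put $w'_j=(w_j,\varepsilon_j)$. Here $\varepsilon_j=0$ if there is an index $i$, on either side of $j$, such that $w_i=o$ and $w$ read from $i$ to $j$ is a directed horizontal path that meets no marked vertex and does not return to $o$. If there is no such index, $\varepsilon_j=1$.

We check that $w'$ is a path. The fibres of $\pi$ are cliques, and any lifts of the two ends of a vertical edge of $K$ are adjacent. So only a horizontal edge $w_j\to w_{j'}$ of $K$, with $j'=j\pm1$, needs attention.

If $w_j=o$, then $\varepsilon_{j'}=0$, as required. If $\varepsilon_j=1$, there is no constraint. Suppose $\varepsilon_j=0$. The directed path witnessing this cannot arrive at $j$ from $j'$, because that edge points the other way. So it extends to $j'$. All segments of $w$ are successful, hence $w_{j'}\neq o$. Thus either $w_{j'}$ is marked or $\varepsilon_{j'}=0$, as required.

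The path $w'$ is close to $w$. It lies in $K'\cup\{\ast\}$, so it is also close to the constant path $\ast$. This proves the first inequality.

\emph{Step 4. The lower bound.} We claim the following for $t\geq1$. If a path $w$ contains $8^t$ consecutive segments of depth at least $t$, then every path $w'$ close to $w$ contains $8^{t-1}$ consecutive segments of depth at least $t-1$. Here segments are read forwards.

On the given stretch, $w$ is taut and $w'$ avoids $\ast$. By Lemma \ref{taut}, there are at least $(8^t-2)/3$ consecutive segments over which $\eta$ is constant and $w'$ is taut. We restrict attention to these.

Suppose $\eta=0$. Since $w'$ uses only horizontal edges, it lies entirely in $K$ or entirely in $K'$. In the second case it would lift an unsuccessful segment, which is impossible. The vertex $o$ has no vertical edge in $K$. So $w'$ is a sequence of segments, each a neighbour of the corresponding segment of $w$.

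Suppose $\eta=1$. Then $w_j\to w_{j+1}\to w'_{j+1}$ and $w_j\to w'_j\to w'_{j+1}$ are horizontal paths in $K$. There is no horizontal cycle of length four, so $w'_j=w_{j+1}$. Thus $w'$ contains all of these segments except possibly the first. The case $\eta=-1$ is symmetric.

Since $(8^t-2)/3-1\geq8^{t-1}$, the claim follows.

Choose a word $x$ with $|x|\leq n$ and $\delta(x)=\delta(n)=t$. Let $w$ consist of $8^t$ copies of its segment. By the claim, after $t$ steps $w$ still contains a segment, and so is not constant. This proves the second inequality.
\end{proof}

\subsection{Rewriting Systems of Slow Growth}
Let $\Lambda$ be a finite alphabet, and let $\varphi\colon\Lambda^*\to\Lambda^*$ satisfy $|u|\leq|\varphi(u)|\leq|u|+1$. Assume that the pairs $(u,\varphi(u))$ form a regular language when the shorter word is padded at its end. Fix a word $u_1$ and put $u_{i+1}=\varphi(u_i)$. Let $\#$ be a new letter, and for $n>|u_1|$ define
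$$\ell(n)=\max\{\,|u_i\#|:\ |u_1\#\cdots u_i\#|\leq n\,\}.$$

The system below searches for the first error in a purported list $u_1\#u_2\#\cdots$. For a binary counter this is the idea behind the classical language of space complexity $\log\log n$ \cite{SHL}. Two further points need care here: moves are reversible, and the search may start from an arbitrary state.

\begin{lemma}\label{system}
From $\varphi$ and $u_1$ one can compute a rewriting system such that, for $n>|u_1|$,
$$\log_2\ell(n)\leq\delta(n)\leq2\log_2\ell(n)+3.$$
\end{lemma}

\begin{proof}
Take $\Sigma=(\Lambda\cup\{\#\})\times\{0,1\}^2$. A word is thus a text together with two sets of positions $X$ and $Y$. Moves will never alter the text. If the text does not begin with $u_1\#$ or does not end with $\#$, put the word in $S$.

Otherwise the text is $v_1\#\cdots v_N\#$ with $v_i\in\Lambda^*$. Let $X_i$ and $Y_i$ be the parts of $X$ and $Y$ in the block $v_i\#$. For $i<N$ call $(X_i,Y_{i+1})$ the state of the $i$-th \emph{test}, and write $x=|X_i|$ and $y=|Y_{i+1}|$. The state is \emph{free} if at least one of the following holds:
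\begin{itemize}
\item $x$ and $y$ have different parities;
\item exactly one of $x$ and $y$ is zero;
\item both sets are initial intervals of their blocks, and the $(x+1)$-st letter of $\varphi(v_i)\#$ and the $(y+1)$-st letter of $v_{i+1}\#$ exist and differ.
\end{itemize}
To \emph{halve} a set of positions is to keep its second, fourth, sixth, \dots\ elements. The moves are the following and their reverses:
\begin{enumerate}
\item[(a)] halve both sets of a test in which $x\equiv y\pmod2$;
\item[(b)] replace a free state of a test by another free state;
\item[(c)] halve $X_N$.
\end{enumerate}
Such a word belongs to $S$ if $X_N=\emptyset$ or if some test has $x=y=0$. All these conditions can be checked by nondeterministic finite automata. For the third kind of free state, the automaton guesses $\varphi(v_i)$ while reading $v_i$ and remembers one letter of it.

For the upper bound, take a word of length at most $n$ outside $S$. Let $i$ be maximal such that $v_j=u_j$ for all $j\leq i$. Then $|v_i\#|\leq\ell(n)$. If $i=N$, at most $\log_2\ell(n)+1$ moves (c) empty $X_N$.

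If $i<N$, at most $\log_2\ell(n)+1$ moves (a) make the $i$-th test free or make both of its sets empty. In the second case we are done. In the first case, note that $\varphi(v_i)\#$ and $v_{i+1}\#$ are distinct and that neither is a prefix of the other. They first differ at some position $r+1$, where $r\leq|\varphi(v_i)|\leq|v_i\#|$. One move (b) turns both sets into initial intervals of size $r$. At most $\log_2\ell(n)+1$ moves (a) then empty them.

For the lower bound, take the longest text $u_1\#\cdots u_N\#$ of length at most $n$. Let $X$ contain all positions, and let $Y$ be empty. Initially $x\neq y$ in every test. Since $\varphi(u_i)=u_{i+1}$, every free state also has $x\neq y$. Moves (a) and their reverses preserve this inequality. Hence $S$ can be reached only by emptying $X_N$, which has $\ell(n)$ elements. This takes at least $\log_2\ell(n)$ moves.
\end{proof}

The opposite estimate is an application of the subset construction for automata.

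\begin{lemma}\label{least}
Let $H$ be a finite graph with $m$ vertices. If $\rho_1(H;n)$ is unbounded, then $\rho_1(H;2^{m^{t+1}})>t$ for every $t$.
\end{lemma}

\begin{proof}
For a path $w$, let $P(w)\subseteq V(H)^{t+1}$ be the set of tracks of its last vertex under all $t$-step homotopies from $w$ to a constant. If $w$ is prolonged by a vertex $a$, the new set depends only on $P(w)$ and $a$. A nonempty set $P(w)$ determines the last vertex of $w$.

Take a shortest path $w$ with $P(w)=\emptyset$. Its proper initial parts have nonempty sets $P$. These sets are distinct, since otherwise we could cut out the portion between two equal ones. So $w$ has length at most $2^{m^{t+1}}$.
\end{proof}

\begin{theorem}\label{two}
The following hold in dimension two.
\begin{enumerate}
\item There is a graph $G$ with $\gamma^2_G(n)=\Theta(\log\log n)$.
\item If $\gamma^2_G$ is unbounded, then $\gamma^2_G(n)\geq c\log\log n$ for some $c>0$ and all large $n$.
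\item For every rational $0<\alpha<1$ there is a graph $G$ with $\gamma^2_G(n)=\Theta((\log n)^\alpha)$.
\item No algorithm decides whether $\gamma^2_G$ is bounded, even if it is known to be either bounded or $\Theta(\log n)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assertion (2) follows from Lemma \ref{least} and Proposition \ref{edge}.

For the others, apply Proposition \ref{realize} to the system of Lemma \ref{system}. Since $\ell(n)\leq n$, we have $5(n+1)8^{\delta(n)}\leq n^8$ for large $n$. Therefore, for large $n$,
$$\log_2\ell(\lfloor n^{1/8}\rfloor)\leq\rho_1(H;n)\leq6\log_2\ell(n)+15.$$
By Proposition \ref{double}, it remains to choose $\varphi$.

(1) Let $u_1=1$, and let $\varphi$ add one to a binary number written with the least significant digit first. Then $\ell(n)=\Theta(\log n)$.

(3) Let $\varphi$ perform one step of a one-tape Turing machine, adding a cell on the right when needed, and let it fix the words that are not configurations. The machine works in stages, starting from a sufficiently long tape. When the tape has $s$ cells, it computes $b=\lceil\lfloor\log_2s\rfloor^{1/\alpha}\rceil$ and counts to $2^b$ within these cells. Then it adds one cell. This stage takes between $2^b$ and $2^bs^{O(1)}$ steps. The configurations up to stage $s$ thus have total length $2^{\Theta((\log s)^{1/\alpha})}$. Hence $\log\ell(n)=\Theta((\log n)^\alpha)$.

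(4) Given a Turing machine with a one-way infinite tape, let $u_1$ be its initial configuration on the empty input. On a nonhalting configuration, let $\varphi$ append a blank cell and perform one step. Let it fix all other words. If the machine halts, then $\ell$ is bounded. Otherwise $\ell(n)=\Theta(\sqrt n)$, and the gap is $\Theta(\log n)$. The graph is computable from the machine, so the assertion follows from the undecidability of the halting problem.
\end{proof}

\section{Gap Functions in Higher Dimensions}

We now show that the estimate of Theorem \ref{main} cannot be replaced by $O(\log n)$. The example is a torus with a cone attached along a subdivision. Its homotopy groups are controlled by a long cylinder, as in \cite{CK26}.

Put $T=C_5\Box C_5$ and $T'=C_{10}\Box C_{10}$. Let $\tau\colon T'\to T$ be given by $y\mapsto\lfloor y/2\rfloor$ in each coordinate. For $R\geq3$, form the disjoint union of $T$, the cylinder $T'\Box[1,R]$ and a vertex $\ast$. Join $(y,1)$ to $\tau(y)$ and $(y,R)$ to $\ast$, for all $y\in T'$. Call this graph $H_R$. We give $T$ height $0$, the vertex $(y,h)$ height $h$, and $\ast$ height $R+1$.

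Let $U=H_R\setminus\{\ast\}$. The formula $(y,h)\mapsto\tau(y)$ defines a retraction $(\theta_1,\theta_2)\colon U\to T$.

\begin{lemma}\label{cone}
We have $\bpi_i(H_R)=0$ for $1\leq i<R$.
\end{lemma}

\begin{proof}
Let $V=H_R\setminus T$. Lowering heights deforms $U$ onto $T$, and raising heights contracts $V$. Both tori have universal cover $\Z^2$, whose homotopy groups vanish because every grid map lands in a contractible box. The map $\tau$ is an isomorphism on $\bpi_1=\Z^2$. So $U\cap V\to U$ induces isomorphisms on all homotopy groups.

By Theorem \ref{nerve}, $|N_1U|$ deformation retracts onto $|N_1(U\cap V)|$. It follows that $|N_1U|\cup|N_1V|$ is contractible. A cube of dimension at most $R$ cannot meet both $T$ and $\ast$. Hence this union contains the $R$-skeleton of $|N_1H_R|$, and the lemma follows.
\end{proof}

Let $f$ be a graph map from a rectangle in $\Z^2$ to $H_R$. A \emph{defect} is a vertex mapped outside $T$. An edge in the $i$-th positive coordinate direction is \emph{straight} if neither end is a defect and its $\theta_i$-increment is $1$. Its increment for the other coordinate of $T$ is then $0$. We call $f$ \emph{flat} on a rectangle if all edges of the rectangle are straight.

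\begin{lemma}\label{flat}
If all boundary edges of a rectangle are straight, then $f$ is flat on it.
\end{lemma}

\begin{proof}
Suppose all edges of one row are straight. The next row then lies in $U$. The two boundary edges joining these rows have $\theta_1$-increment $0$. By Lemma \ref{taut} the rows have the same total $\theta_1$-increment, so the next row is taut for $\theta_1$. It starts in $T$, and an edge that changes the height has increment $0$. Hence it stays in $T$, and its edges are straight. Induction gives all rows, and the same argument gives all columns.
\end{proof}

\begin{lemma}\label{defects}
If $f$ is obtained from a flat map on a square by a homotopy in $t$ steps, then $f$ has at most $81^t$ defects.
\end{lemma}

\begin{proof}
Fix a lattice path that moves only right and up, and put $\theta=\theta_1+\theta_2$. For a path that moves only right and down, use $\theta=\theta_1-\theta_2$ instead. Both are graph maps $U\to C_5$. Call an edge of the path \emph{good} if neither end is a defect and its increment is $1$. Let $b_t$ be the number of other edges at time $t$, so that $b_0=0$.

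At time $t$ there are at most $b_t+1$ maximal runs of good edges. One step later each run has height at most one. By Lemma \ref{taut}, it then consists of at most three taut pieces and at most two further edges. A taut piece has constant height.

A taut piece of height one has at most two edges. Indeed, each of its edges moves one coordinate of $T'$, in a prescribed direction, from one fibre of $C_{10}\to C_5$ to the next. The same coordinate cannot do this twice without a move inside a fibre.

Each run therefore contributes at most eight edges that are not good. Thus $b_{t+1}+1\leq9(b_t+1)$, and the path contains at most $b_t+1\leq9^t$ defects.

Now list all defects in lexicographic order. If there were more than $81^t$, the Erd\H{o}s--Szekeres theorem would give $9^t+1$ of them with monotone second coordinates. These would lie on a single path of one of the two kinds above, a contradiction.
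\end{proof}

\begin{lemma}\label{round}
Let $s\geq1$ and $m>2\cdot81^s$. If a map is flat on a square of side $19sm$, then after any homotopy in $s$ steps it is flat on some subsquare of side $m$.
\end{lemma}

\begin{proof}
Call a row or column of the square \emph{clean} if it contains no defect at any time during the homotopy. By Lemma \ref{defects}, fewer than $m$ vertices are ever defects. So any $m$ consecutive rows include a clean one.

Take $18s+1$ consecutive bands of $m$ rows, and choose a clean row in every other band. This gives $9s+1$ clean rows at mutual distances greater than $m$. Choose $9s+1$ columns in the same way. These lines bound $81s^2$ rectangles.

By Lemma \ref{taut}, the total $\theta_1$-increment of a clean row drops by at most $2s$ during the homotopy. At the end, at most $2s$ of its edges are therefore not straight. The same holds for a clean column. Each such edge lies on the boundary of at most two rectangles. So at most $8s(9s+1)<81s^2$ rectangles have a boundary edge that is not straight. Lemma \ref{flat} applies to any of the remaining rectangles.
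\end{proof}

\begin{theorem}\label{three}
For every $d\geq3$ there are a graph $G$ and constants $c,C>0$ such that, for all large $n$,
$$c\,\frac{(\log n)^2}{\log\log n}\leq\gamma^d_G(n)\leq C(\log n)^{d-1}.$$
\end{theorem}

\begin{proof}
By Proposition \ref{double}, it suffices to prove these bounds for $\rho_{d-1}(H_d;n)$. The upper bound follows from Lemma \ref{cone} and Proposition \ref{upper}.

For the lower bound, start with the flat map $I_n^{\Box2}\to T$ given by reduction modulo five. Put $s=\lfloor\frac13\log_{81}n\rfloor$ and $m=\lceil\sqrt n\rceil$. For large $n$ we have $s\geq1$ and $m>2\cdot81^s$. Let $J$ be maximal with $(19s)^Jm\leq n$, so that $J=\Theta(\log n/\log\log n)$.

Applying Lemma \ref{round} $J$ times, we see that after $sJ$ steps the map is still flat on a square of side $m$. In particular it is not constant. Hence
$$\rho_{d-1}(H_d;n)\geq\rho_2(H_d;n)>sJ,$$
which is the required bound.
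\end{proof}

The cylinder argument also shows that each of the homotopy groups in Theorem \ref{main} is needed.

\begin{corollary}
For every $d\geq2$ there is a graph $G$ with $\gamma^d_G(n)=O((\log n)^{d-1})$ and $\gamma^{d+1}_G(n)=\Theta(n)$.
\end{corollary}

\begin{proof}
Fix $R>d$. For a graph $H$, let $H'$ be $H\Box[1,R]$ with a cone vertex attached at each end. The complement of either cone vertex is contractible. As in Lemma \ref{cone}, the nerves of these two complements cover the $R$-skeleton of $N_1H'$. Their union is homotopy equivalent to the suspension of $|N_1H|$.

Start from $C_5$, whose nerve is homotopy equivalent to a circle, and repeat this construction $d-1$ times. We obtain a finite graph $H$ with an $R$-connected map $S^d\to|N_1H|$. Thus $\bpi_i(H)=0$ for $i<d$ and $\bpi_d(H)=\Z$. Now apply Propositions \ref{upper}, \ref{lower} and \ref{double}.
\end{proof}

\end{document}
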